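\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\du}{\partial_u}
\newcommand{\dv}{\partial_v}
\newcommand{\wb}{\underline w}
\newcommand{\eb}{\underline e}
\newcommand{\cb}{\underline c}
\newcommand{\hb}{\underline h}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Src}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\Rg}{\mathcal R}
\newcommand{\bk}{\mathbf k}

\title{A short proof of global stability for semilinear waves\\
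on extremal Reissner--Nordstr\"om black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Angelopoulos and Unger on small-data global existence and decay for semilinear wave systems satisfying the strong null condition on extremal Reissner--Nordstr\"om. On each symmetry sphere, we bound the commuted nonlinearity by products of an outgoing and an ingoing energy flux density. This inequality holds at the event horizon, at the photon sphere and at null infinity alike, and it closes a bootstrap argument with a single assumption. All the linear estimates are proved in the text. The argument also weakens the hypotheses: no pointwise smallness condition is imposed on the data, and weights of any power $p>1$ suffice for global existence.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and the main result}

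Let $g$ be the extremal Reissner--Nordstr\"om metric of mass $M>0$. We study small $\mathbb R^N$-valued solutions, without symmetry, of
\begin{equation}\label{eq:wave}
\Box_g\phi=\mathcal N(x,\phi,d\phi),
\end{equation}
where $\mathcal N$ is quadratic and has null structure near the event horizon $\mathcal H^+$ and near null infinity $\mathcal I^+$. Wave maps are the basic example.

An extremal horizon has no redshift. Aretakis showed that transversal derivatives of linear waves generically fail to decay along it \cite{Are11}, and that nonlinearities without structure at $\mathcal H^+$ can make small solutions blow up \cite{Are13}. For the metric null form, global existence was proved by Angelopoulos in spherical symmetry \cite{Ang16} and by Angelopoulos, Aretakis and Gajic in general \cite{AAG20b}. Angelopoulos and Unger \cite{AU25} then found a much shorter argument, the simplest we know of. It commutes only with Killing fields and uses the $r^p$ and $(r-M)^{-p}$ hierarchies only for $p\le 2-\delta$.

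\begin{thm}[\cite{AU25}]\label{thm:AU}
Let $\mathcal N$ satisfy the strong null condition, and let $n\ge12$ and $0<\delta<\frac1{100}$. Consider characteristic data for which the energy of weight $1+\delta$ and order $n$, the energy of weight $2-\delta$ and order $n-2$, and two weighted pointwise norms are small. Then the solution of \eqref{eq:wave} is global and smooth up to $\mathcal H^+$, and its energy of order $n-2$ decays like $\tau^{-2+\delta}$.
\end{thm}

The proof in \cite{AU25} has eight bootstrap assumptions. It pairs five multipliers with five kinds of nonlinear terms, treats the trapping region separately, and relies on a scale of weighted pointwise bounds for derivatives. We replace this analysis by one product inequality, and obtain somewhat more.

\begin{thm}\label{thm:rough}
Theorem~\ref{thm:AU} holds, with all the estimates of its precise form \cite[Theorem~3.3]{AU25}, without the smallness of the pointwise norms. The weights $1+\delta$ and $2-\delta$ may be replaced by any $1<a<b<2$, in which case the energy decays like $\tau^{-b}$.
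\end{thm}

The precise statement is Theorem~\ref{thm:main}. In Section~\ref{sec:compare} we check that it contains the statement of \cite{AU25}.

\subsection{Overview of the proof}

\subsubsection{The linear equation}

With $\psi=r\phi$ and $\rho=r^2/(r-M)$, equation \eqref{eq:wave} reads
\[
\du\dv\psi-\rho^{-2}\Delta\psi+2M\rho^{-3}\psi=F
\]
in double null coordinates. The function $\rho$ is even in the tortoise coordinate and comparable to $1+|u-v|$. Thus $\mathcal H^+$ and $\mathcal I^+$ are two identical ends of a problem in $1+1$ dimensions. One current gives the energy estimate, the Morawetz estimate and both weighted hierarchies (Proposition~\ref{prop:current}).

\subsubsection{The nonlinearity as a product of fluxes}

Let $\|\cdot\|_k$ be the $L^2$ norm on a symmetry sphere after at most $k$ commutations. Let $c_k$ and $\cb_k$ be the corresponding flux densities of the vector field $u^q\du+v^q\dv$ on outgoing and ingoing cones. Up to a similar cubic term, we show that
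\begin{equation}\label{eq:idea}
(uv)^q\|F\|_k^2\les c_k\,\cb_{n-4}+c_{n-4}\,\cb_k
\end{equation}
everywhere. For $\du\psi\,\dv\psi$ this is the Leibniz rule. Every other term of $F$ carries a factor $\rho^{-2}$, and such terms need no null structure. The reason is that $T=\frac12(\du+\dv)$ is a commutator, so the factor of lower order can be placed in whichever flux the other factor does not use. We then integrate \eqref{eq:idea} by means of
\[
\iint c_k\,\cb_{n-4}\,du\,dv\le\Big(\sup_u\int c_k\,dv\Big)\Big(\int\sup_v\cb_{n-4}\,du\Big).
\]
The first factor is an energy. The second is bounded by an energy with two more commutations (Proposition~\ref{prop:sup}).

\subsubsection{The bootstrap assumption}

We assume only that one weighted spacetime integral $\B$ of the commuted source is at most $\ve^2$. The estimates of the theorem follow from this by linear arguments, and \eqref{eq:idea} then gives $\B\les\ve^4$. The transversal derivative at $\mathcal H^+$ plays no part in the bootstrap. We bound it afterwards, on finite time intervals, by a linear Gr\"onwall inequality.

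\subsection{Comments on earlier work and other settings}

The setting, the commutators and the three levels of energies are those of \cite{AU25}. The $r^p$ method and its averaging argument are due to Dafermos and Rodnianski \cite{DR10}, and the horizon hierarchy to Aretakis \cite{Are11} and Angelopoulos, Aretakis and Gajic \cite{AAG20a}. The evenness of $\rho$ is the Couch--Torrence symmetry \cite{CT84}. The Morawetz estimate goes back to \cite{Are11}. Holzegel, Mavrogiannis and Velozo Ruiz \cite{HMV24} proved it with a single multiplier, and we do the same with a different radial function. The divergence-free correction of the fluxes in Section~\ref{sec:current} is taken from \cite{DHRT22,HMV24,AU25}.

Bootstrapping weighted spacetime $L^2$ norms of the nonlinearity is Yang's approach \cite{Yan13}, as is the use of transversal fluxes to estimate null forms in this framework. Norms with a supremum inside the integral appear in \cite{AAG20b,DHRT22,AU25}. Weights in $u$ and $v$ were used for null forms in $1+1$ dimensions by Luli, Yang and Yu \cite{LYY18}. What we add is that the whole nonlinearity, including its unstructured part at the photon sphere, obeys \eqref{eq:idea}, and that this suffices.

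We use that $T$ is Killing, so we do not address the dynamical backgrounds discussed in \cite[Appendix~A]{AU25}. Apart from textbook analysis, the only result we quote is the local theory of the Cauchy problem, in Section~\ref{sec:local}.

\section{Preliminaries}

\subsection{The extremal Reissner--Nordstr\"om background}

In ingoing coordinates $(v,r,\omega)$, with $d\omega^2$ the metric of the unit sphere,
\[
g=-4D\,dv^2+4\,dv\,dr+r^2d\omega^2,\qquad D\doteq(1-M/r)^2,
\]
and $\mathcal H^+=\{r=M\}$. Let $T$ and $Y$ be the fields $\frac12\partial_v$ and $\partial_r$ of this chart. For $r>M$, define $r_*\in\mathbb R$ by $dr_*/dr=D^{-1}$ and $r_*(2M)=0$. A prime denotes $d/dr_*$. Fix $\Lambda\ge100M$ and set $u\doteq v-r_*+r_*(\Lambda)$. From now on, $\du$ and $\dv$ refer to the chart $(u,v,\omega)$, in which
\[
g=-4D\,du\,dv+r^2d\omega^2,\qquad T=\tfrac12(\du+\dv),\qquad Y=-D^{-1}\du,\qquad \dv r_*=-\du r_*=1.
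\]
We also write $R\doteq\frac12(\dv-\du)$. The functions
\[
\rho\doteq\frac{r^2}{r-M}\ge4M,\qquad y\doteq1-\frac{2M}r\in(-1,1)
\]
satisfy
\begin{equation}\label{eq:rho}
D=r^2\rho^{-2},\qquad \rho'=y,\qquad y'=2M\rho^{-2},\qquad y^2=1-4M\rho^{-1}.
\end{equation}
Since $\rho''=2M\rho^{-2}$ and $\rho'(0)=0$, the function $\rho$ is even in $r_*$ and $y$ is odd. Moreover $\rho/|r_*|\to1$ as $|r_*|\to\infty$. The photon sphere is $\{y=0\}$.

We work in $\mathcal D\doteq\{u\ge1,\,v\ge1\}$. Its closure $\overline{\mathcal D}$ includes a part of $\mathcal H^+$. Data are posed on $\Sigma_0\doteq\overline{\mathcal D}\cap(\{u=1\}\cup\{v=1\})$. Set
\[
\tau\doteq\min\{u,v\},\qquad\bar\tau\doteq\max\{u,v\},\qquad w\doteq1+(v-u)_+,\qquad\wb\doteq1+(u-v)_+.
\]
Where $r\ge\Lambda$ we have $\tau=u$, $\wb=1$ and $w\sim\rho\sim r$. Where $r\le\Lambda$ we have $\tau=v$, $w=1$ and $\wb\sim\rho\sim(r-M)^{-1}$. Throughout $\mathcal D$,
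\begin{equation}\label{eq:weights}
v\sim\tau+w,\qquad u\sim\tau+\wb,\qquad \frac uv+\frac vu\les\rho\les\bar\tau.
\end{equation}
We write $\bar\partial$ for the null derivative tangent to the level sets of $\tau$: it is $\dv$ for $r\ge\Lambda$ and $\du$ for $r<\Lambda$.

\subsection{Angular derivatives and commuted norms}

Let $\nabla$ and $\Delta$ be the gradient and Laplacian of the \emph{unit} sphere. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(S^2)$, so that $\|\psi\|$ is a function of $(u,v)$. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the standard rotation fields and $\Gamma_0\doteq T$. With $\Gamma^\bk$ ranging over products of $|\bk|$ of these four fields, put
\[
\|\psi\|_k^2\doteq\sum_{|\bk|\le k}\|\Gamma^\bk\psi\|^2,\qquad\|\nabla\psi\|_k^2\doteq\sum_{|\bk|\le k}\|\nabla\Gamma^\bk\psi\|^2.
\]
The $\Gamma^\bk$ commute with $\du$, $\dv$, $\Delta$ and functions of $r$. The rotation fields span a Lie algebra and satisfy $\sum_{i=1}^3|\Gamma_i\psi|^2=|\nabla\psi|^2$ and $\sum_{i=1}^3\Gamma_i^2=\Delta$. Hence, for $i=1,2,3$,
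\[
\|\Gamma_i\psi\|_k\les\|\nabla\psi\|_k\les\|\psi\|_{k+1},\qquad\|\Delta\psi\|\les\|\nabla\psi\|_1.
\]
We use the Sobolev inequalities $\|\psi\|_{L^\infty(S^2)}\les\|\psi\|_2$ and $\|\psi\|_{L^\ell(S^2)}\les\|\psi\|_1$ for $\ell<\infty$.

\subsection{The strong null condition}

\begin{defn}[\cite{AU25}]\label{def:null}
A smooth nonlinearity $\mathcal N$ satisfies the \emph{strong null condition} if, for some $M<r_0<r_1$, its components are finite sums of the following terms. For $r_0\le r\le r_1$, they are
\[
f(x,\phi)\,X_1\phi_\alpha\,X_2\phi_\beta,\qquad X_1,X_2\in\mathcal V\doteq\{1,\du,\dv,\Gamma_1,\Gamma_2,\Gamma_3\}.
\]
For other $r$, they are $f(x,\phi)D^{-1}\du\phi_\alpha\dv\phi_\beta$ and $f(x,\phi)r^{-2}\Gamma_i\phi_\alpha\Gamma_j\phi_\beta$ with $i,j\in\{1,2,3\}$. The coefficients are smooth, and
\begin{equation}\label{eq:f}
\text{each }\Gamma^\bk\partial_\phi^lf\text{ is bounded, uniformly in $x$ and in }|\phi|\le1.
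\end{equation}
\end{defn}

For $\psi\doteq r\phi$, equation \eqref{eq:wave} is equivalent to
\begin{equation}\label{eq:P}
P\psi\doteq\du\dv\psi-\rho^{-2}\Delta\psi+2M\rho^{-3}\psi=F,\qquad F\doteq-rD\mathcal N.
\end{equation}
We have
\begin{equation}\label{eq:phipsi}
r\du\phi=\du\psi+r\rho^{-2}\psi,\qquad r\dv\phi=\dv\psi-r\rho^{-2}\psi.
\end{equation}
After multiplication by $rD$, the two null forms in Definition~\ref{def:null} therefore become
\[
r^{-1}\du\psi_\alpha\dv\psi_\beta+\rho^{-2}\big(\psi_\alpha\dv\psi_\beta-\psi_\beta\du\psi_\alpha-r\rho^{-2}\psi_\alpha\psi_\beta\big)
\qquad\text{and}\qquad r^{-1}\rho^{-2}\Gamma_i\psi_\alpha\Gamma_j\psi_\beta.
\]
The functions $r^{-1}$ and $r\rho^{-2}$ are bounded, and $\rho\sim1$ on $[r_0,r_1]$. So on all of $\mathcal D$, each component of $F$ is a finite sum of terms
\begin{equation}\label{eq:F}
f(x,\phi)\,\du\psi_\alpha\,\dv\psi_\beta\qquad\text{and}\qquad f(x,\phi)\,(\rho^{-1}X_1\psi_\alpha)(\rho^{-1}X_2\psi_\beta),\quad X_1,X_2\in\mathcal V,
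\end{equation}
with new coefficients satisfying \eqref{eq:f}. These may jump at $r_0$ and $r_1$, which is harmless because we never differentiate them in $r$.

\section{Precise statement of the main theorem}

\subsection{Definitions and notation}

Fix $n\ge12$ and parameters
\begin{equation}\label{eq:param}
1<a<b<2,\qquad0<\eta\le\min\Big\{a-1,\frac{b-a}3\Big\},\qquad\kappa\doteq1+a-b+3\eta\in(0,1].
\end{equation}
Implicit constants may depend on these, on $M$, $\Lambda$ and $\mathcal N$, and on the weight $p$. Only the weights $p\in\{0,\eta,1,a,b\}$ will be used.

\subsubsection{Energies}

Let $Z^2\doteq\rho^{-2}(\|\nabla\psi\|^2+\|\psi\|^2)$. For $0\le p<2$, the outgoing and ingoing flux densities are
\[
e_p\doteq w^p\|\dv\psi\|^2+\wb^pZ^2,\qquad\eb_p\doteq\wb^p\|\du\psi\|^2+w^pZ^2.
\]
The bulk densities, without and with degeneration at the photon sphere, are
\begin{align*}
\tilde m_p&\doteq\rho^{-1-\eta}\big(\|\du\psi\|^2+\|\dv\psi\|^2+Z^2\big)+\rho^{-3}\|\nabla\psi\|^2+p\,\rho^{p-1}\big(\|\bar\partial\psi\|^2+Z^2\big),\\
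m_p&\doteq y^2\tilde m_p+\rho^{-5}\big(\|R\psi\|^2+\|\psi\|^2\big).
\end{align*}
We write $Z_k$, $e_{p,k}$, and so on, when $\|\cdot\|$ is replaced by $\|\cdot\|_k$. Up to constants, all four densities increase with $p$ and $k$. One commutation removes the degeneration:
\begin{equation}\label{eq:trap}
\tilde m_{p,k}\les m_{p,k}+m_{0,k+1}.
\end{equation}
This is clear for $|y|\ge\frac13$. For $|y|\le\frac13$ we have $\rho\sim1$, and $\tilde m_{p,k}\les\|R\psi\|_k^2+\|\psi\|_{k+1}^2$ because $\du=T-R$ and $\dv=T+R$.

Let $Q$ be either the quadrant $[1,\infty)^2$ or a compact rectangle $[1,u_0]\times[1,v_0]$ in the $(u,v)$-plane. For $1\le\tau_1\le\tau_2\le\infty$, consider the slab $\Rg\doteq Q\cap\{\tau_1\le\tau\le\tau_2\}$. With all integrals and suprema restricted to $\Rg$, and $\iint$ taken with respect to $du\,dv$, define
\begin{align*}
\E_{p,k}(\tau_1)&\doteq\int e_{p,k}(\tau_1,v)\,dv+\int\eb_{p,k}(u,\tau_1)\,du,\\
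\X_{p,k}(\tau_1,\tau_2)&\doteq\sup_u\int e_{p,k}\,dv+\sup_v\int\eb_{p,k}\,du+\iint m_{p,k},\\
\mathcal Y_k(\tau_1,\tau_2)&\doteq\iint\tilde m_{0,k}.
\end{align*}
Thus $\E_{p,k}(\lambda)$ is the energy on $\{\tau=\lambda\}$, and its density is comparable to $\rho^p\|\bar\partial\psi\|_k^2+Z_k^2$. It is at most $\X_{p,k}(\tau_1,\tau_2)$ when $\tau_1\le\lambda\le\tau_2$.

\subsubsection{Local existence and continuation}\label{sec:local}

Let $\mathring\phi$ be smooth data on $\Sigma_0$. Equation \eqref{eq:wave} gives ordinary differential equations along the generators of $\Sigma_0$ for the transversal derivatives of a solution. As in \cite{AU25}, the data are \emph{$n$-admissible} if these equations determine the $(n+1)$-jet along all of $\Sigma_0$. The energies $\E_{p,n}(1)$ are then determined by $\mathring\phi$. Only the equations for the first transversal derivatives are nonlinear, so admissible data determine the jets of all orders.

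Let $t^*\doteq2v-r$. This is a time function near $\{r\ge M\}$, because $g^{-1}(dt^*,dt^*)=D-2$, and it increases with $u$ and with $v$. On $\overline{\mathcal D}$ we have $r\le\Lambda+v$, hence $t^*\ge v-\Lambda$, and the sublevel sets of $t^*$ are compact. Its minimum $t_0$ is attained at $u=v=1$.

\begin{prop}\label{prop:local}
For smooth $n$-admissible data, there are $t_+\in(t_0,\infty]$ and a unique smooth solution of \eqref{eq:wave} on $\overline{\mathcal D}\cap\{t^*<t_+\}$ with these data, such that either $t_+=\infty$ or $|\phi|+|T\phi|+|Y\phi|+|\nabla\phi|$ is unbounded.
\end{prop}

\begin{proof}
We quote the standard theory of the spacelike Cauchy problem for smooth semilinear wave systems; see \cite[Chapter~I]{Sog08} or \cite[Chapter~VI]{Hor97}. Smooth data have a local smooth solution, which is unique in domains of dependence. On a relatively compact domain of dependence, a bound for the $C^1$ norm implies bounds for all derivatives, by the energy and Moser inequalities.

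We reduce to this setting by Rendall's method \cite{Ren90}. By Whitney's extension theorem there is a smooth $\phi_0$ with the full jet found above. Then $G\doteq\Box_g\phi_0-\mathcal N[\phi_0]$ vanishes to infinite order on $\Sigma_0$, so $\mathbf 1_{\overline{\mathcal D}}G$ is smooth on $\{r\ge M\}$. There we solve
\[
\Box_g\chi=\mathcal N[\phi_0+\chi]-\mathcal N[\phi_0]-\mathbf 1_{\overline{\mathcal D}}G
\]
with zero data on $\{t^*=t_0\}$. No future causal curve enters $\{r\ge M\}$ from $\{r<M\}$. We may therefore extend sources and Cauchy data smoothly across $\mathcal H^+$ without affecting the solution in $\{r\ge M\}$. By uniqueness, $\chi$ vanishes outside $\overline{\mathcal D}$, and $\phi=\phi_0+\chi$ is the required solution. If its $C^1$ norm is bounded up to a finite time, it extends smoothly to that time and can be continued.
\end{proof}

\subsection{Statement of the main theorem}

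Here and in Section~\ref{sec:compare}, $Q=[1,\infty)^2$.

\begin{thm}\label{thm:main}
Let $M>0$ and $n\ge12$, assume \eqref{eq:param}, and let $\mathcal N$ satisfy the strong null condition. There are $C,\ve_{\rm stab}>0$ such that the following holds for $0<\ve\le\ve_{\rm stab}$. If $\mathring\phi$ is smooth and $n$-admissible and
\begin{equation}\label{eq:data}
\E_{a,n}(1)+\E_{b,n-2}(1)\le\ve^2,
\end{equation}
then the solution of \eqref{eq:wave} exists on $\mathcal D$ and extends smoothly to $\mathcal H^+$. For every $\lambda\ge1$,
\begin{gather}
\X_{b,n-2}(1,\infty)+\X_{a,n-1}(1,\infty)+\X_{0,n}(1,\infty)\le C\ve^2,\qquad\X_{a,n}(1,\lambda)\le C\ve^2\lambda^\kappa,\label{eq:bounded}\\
\X_{0,n-1}(\lambda,\infty)\le C\ve^2\lambda^{-1},\qquad\X_{0,n-2}(\lambda,\infty)+\mathcal Y_{n-3}(\lambda,\infty)\le C\ve^2\lambda^{-b}.\label{eq:decay}
\end{gather}
\end{thm}

\begin{rk}
Pointwise decay follows. On $\{\tau=\lambda\}$, some sphere with $|u-v|\le1$ has $\|\psi\|_{n-2}^2\les\E_{0,n-2}(\lambda)$. Integrate $\bar\partial\psi$ from that sphere, and apply Cauchy--Schwarz separately on $\rho\le\lambda$ and $\rho\ge\lambda$. This gives $\|\psi\|_{n-2}^2\les\lambda\E_{0,n-2}(\lambda)+\lambda^{1-b}\E_{b,n-2}(\lambda)$. Hence $|\Gamma^\bk\phi|\les\ve r^{-1}\tau^{(1-b)/2}$ for $|\bk|\le n-4$.
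\end{rk}

\subsection{Comparison with the theorem of Angelopoulos and Unger}\label{sec:compare}

Take $a=1+\delta$, $b=2-\delta$ and $\eta=\delta/3$, so that $\kappa=3\delta$. The coordinates of \cite{AU25} are our $u-1$ and $v-1$, and their time function is $1+2\sqrt{D(\Lambda)}\,(\tau-1)\sim\tau$. Their theorem involves only $p\in\{0,a,b\}$. Put $z=r-M$ and $\Phi^2=|\nabla\phi|^2+|\phi|^2$. Up to constants, their flux integrands for these $p$ are as follows.\footnote{In \cite[Section~3.1.2]{AU25}, the outgoing flux for $r\le\Lambda$ is printed with $\du\phi$. We read this as the tangential derivative $\dv\phi$, which is the one estimated in \cite[Section~4.3]{AU25}.}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\text{outgoing cones}&\text{ingoing cones}\\\hline
r\ge\Lambda&r^p|\dv\psi|^2+r^2|\dv\phi|^2+\Phi^2&r^2|\du\phi|^2+r^p\Phi^2\\
r\le\Lambda&|\dv\phi|^2+z^{2-p}\Phi^2&z^{-p}(|\du\psi|^2+|\du\phi|^2)+z^2\Phi^2
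\end{array}
\]
By \eqref{eq:phipsi}, the integrals over $S^2$ of the two columns are comparable to $e_p$ and $\eb_p$. Their bulk integrand is comparable to
\[
r^{1-\delta}(|\du\phi|^2+|\dv\phi|^2)+r^{-1}|\nabla\phi|^2+r^{-1-\delta}|\phi|^2+p\,r^{p-1}(|\dv\psi|^2+r^2|\dv\phi|^2+\Phi^2)
\]
for $r\ge3M$, and to
\[
z^{1+\delta}(|\du\phi|^2+|\dv\phi|^2)+z^3|\nabla\phi|^2+z^4|\phi|^2+p\,z^{1-p}(|\du\psi|^2+|\du\phi|^2+z^2\Phi^2)
\]
for $r\le r_{-1}$, where $r_{-1}\in(M,\frac32M)$ is fixed. In between it is $|R\phi|^2+|\phi|^2$. By \eqref{eq:phipsi} and $\eta\le\delta$, its integral over $S^2$ is $\les m_p$. Their quantity $\mathcal Y$ takes $p=0$ and adds all first derivatives in the intermediate region, so its density is $\les\tilde m_0$.

Consequently, their data norm $\|\mathring\phi\|_\star^2$ controls the left side of \eqref{eq:data}, and their $\X_{p,k}$ and $\mathcal Y_k$ are controlled by ours. The estimates \eqref{eq:bounded} and \eqref{eq:decay} thus give all seven estimates of \cite[Theorem~3.3]{AU25}, with top-order growth $\tau^{3\delta}$ in place of $\tau^{4\delta}$.

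\section{A priori energy estimates}

In this section $Q$ is a compact rectangle, $\psi$ is any smooth function on $Q\times S^2$, and $F\doteq P\psi$. No constant depends on $Q$, $\tau_1$ or $\tau_2$.

\subsection{The multiplier identities}

Put
\[
U\doteq\rho^{-2}\|\nabla\psi\|^2+2M\rho^{-3}\|\psi\|^2,\qquad\dot U\doteq2\rho^{-3}\|\nabla\psi\|^2+6M\rho^{-4}\|\psi\|^2\ge2\rho^{-1}U.
\]
Integration by parts on $S^2$ and $\rho'=y$ give
\[
2\langle F,\dv\psi\rangle=\du\|\dv\psi\|^2+\dv U+y\dot U,\qquad2\langle F,\du\psi\rangle=\dv\|\du\psi\|^2+\du U-y\dot U.
\]
Hence, for any $C^1$ functions $h$ and $\hb$ of $r_*$, and with $\gamma\doteq h-\hb$,
\begin{multline}\label{eq:h}
2\langle F,h\dv\psi+\hb\du\psi\rangle=\du\big(h\|\dv\psi\|^2+\hb U\big)+\dv\big(\hb\|\du\psi\|^2+hU\big)\\
+h'\|\dv\psi\|^2-\hb'\|\du\psi\|^2+\gamma y\dot U-\gamma'U.
\end{multline}
We also have
\begin{multline*}
2\langle F,y'\psi\rangle=\du\big(y'\langle\psi,\dv\psi\rangle-\tfrac12y''\|\psi\|^2\big)+\dv\big(y'\langle\psi,\du\psi\rangle+\tfrac12y''\|\psi\|^2\big)\\
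-2y'\langle\du\psi,\dv\psi\rangle+2y'U-y'''\|\psi\|^2.
\end{multline*}
Adding this to \eqref{eq:h} with $h=y$ and $\hb=-y$ yields the Morawetz identity
\begin{equation}\label{eq:Mor}
2\langle F,2yR\psi+y'\psi\rangle=\du j+\dv\underline j+K,\qquad K\doteq4y'\|R\psi\|^2+2y^2\dot U-y'''\|\psi\|^2,
\end{equation}
where $j$ and $\underline j$ collect the terms under $\du$ and $\dv$. By \eqref{eq:rho},
\[
y''=-4My\rho^{-3},\qquad y'''=12My^2\rho^{-4}-8M^2\rho^{-5}.
\]
It follows that $|j|\les\|\dv\psi\|^2+U$ and $|\underline j|\les\|\du\psi\|^2+U$. The terms with $\rho^{-4}$ in $K$ cancel, leaving
\begin{equation}\label{eq:K}
K=8M\rho^{-2}\|R\psi\|^2+4y^2\rho^{-3}\|\nabla\psi\|^2+8M^2\rho^{-5}\|\psi\|^2.
\end{equation}

\subsection{The weighted current}\label{sec:current}

Let $\mu_p\doteq w^p\|\dv\psi\|+\wb^p\|\du\psi\|+\rho^{-2}\|\psi\|$.

\begin{prop}\label{prop:current}
For $0\le p<2$, there are functions $J\sim e_p$ and $\underline J\sim\eb_p$ on $Q$ and constants $c,C>0$ such that
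\begin{equation}\label{eq:current}
\du J+\dv\underline J+c\,m_p\le C\mu_p\|F\|.
\end{equation}
\end{prop}

\begin{proof}
\textsc{The derivative terms.} Let $s=p$ if $p>0$ and $s=-\eta$ if $p=0$. Define $h$ by
\[
h'=y^2\rho^{s-1}\ \text{ for }r_*\ge0,\qquad h'=y^2\rho^{-1-\eta}\ \text{ for }r_*\le0,\qquad h(-\infty)=h_0\ge1,
\]
and let $\hb(r_*)\doteq h(-r_*)$. Then $h\sim w^p$ and $\hb\sim\wb^p$. The constant $h_0$ does not affect the second line of \eqref{eq:h} and will be chosen last.

The function $\gamma=h-\hb$ is odd and increasing, so $\gamma y\ge0$. As $|r_*|\to\infty$, we have $|\gamma|\sim\rho^p$ and $\rho\gamma'/|\gamma|\to p<2$. For large $|r_*|$, therefore,
\[
\gamma y\dot U-\gamma'U\ge(2\rho^{-1}\gamma y-\gamma')U\gtrsim\rho^{p-1}U.
\]
For bounded $r_*$, the left side is at least $-Cy^2U$, and $y^2U\les K$ by \eqref{eq:K}. Now add $A$ times \eqref{eq:Mor} to \eqref{eq:h}, with $A$ large. The bulk terms of the sum are bounded below by a positive multiple of
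\[
K^*\doteq K+y^2\rho^{p-3}\|\nabla\psi\|^2+h'\|\dv\psi\|^2+|\hb'|\,\|\du\psi\|^2.
\]

\textsc{The zeroth order bulk term.} Let $H\doteq\mathbf 1_{\{r_*>0\}}y^2\rho^{s-2}$ and $\underline H(r_*)\doteq H(-r_*)$. As $r_*\to\infty$, we have $\rho^{3-s}H'\to s-2<0$. For $r_*\ge0$ and any $\sigma>0$,
\[
\dv(H\|\psi\|^2)\le(H'+\sigma\rho^{s-3})\|\psi\|^2+\sigma^{-1}h'\|\dv\psi\|^2.
\]
Take $\sigma$ small, use $\|\psi\|^2\les K$ for bounded $r_*$, and argue symmetrically for $r_*\le0$. This gives
\[
\du(\underline H\|\psi\|^2)+\dv(H\|\psi\|^2)+c\rho^{s-3}\|\psi\|^2\le CK^*.
\]
We add a small multiple $\theta$ of this inequality to the previous identity. The bulk terms then control $K^*+\rho^{s-3}\|\psi\|^2\gtrsim m_p$.

\textsc{The fluxes.} Let $G\doteq-y/\rho$, so that $G'=\rho^{-2}-6M\rho^{-3}$ by \eqref{eq:rho}. Set
\begin{align*}
J&\doteq h\|\dv\psi\|^2+\hb U+Aj+\theta\underline H\|\psi\|^2+\dv(G\|\psi\|^2),\\
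\underline J&\doteq\hb\|\du\psi\|^2+hU+A\underline j+\theta H\|\psi\|^2-\du(G\|\psi\|^2).
\end{align*}
The last terms cancel in $\du J+\dv\underline J$, so the first two steps prove \eqref{eq:current}. By Young's inequality,
\[
\big|\dv(G\|\psi\|^2)-\rho^{-2}\|\psi\|^2\big|\le\tfrac12\rho^{-2}\|\psi\|^2+3U+2\|\dv\psi\|^2.
\]
For $h_0$ large, the first two terms of $J$ absorb both $A|j|$ and $3U+2\|\dv\psi\|^2$. Since $\underline H+\rho^{-2}\sim\wb^p\rho^{-2}$, we conclude that
\[
J\sim w^p\|\dv\psi\|^2+\wb^pU+(\underline H+\rho^{-2})\|\psi\|^2\sim e_p.
\]
The proof that $\underline J\sim\eb_p$ is symmetric.
\end{proof}

\subsection{The energy hierarchy}

We measure the source on the slab $\Rg$ by
\[
\Src_{p,k}(\tau_1,\tau_2)\doteq\iint_\Rg\big(\tau^{1+\eta}\rho^p+\rho^{1+\eta}\big)\|F\|_k^2.
\]

\begin{prop}\label{prop:energy}
For $0\le p<2$ and $k\ge0$,
\[
\X_{p,k}(\tau_1,\tau_2)\les\E_{p,k}(\tau_1)+\Src_{p,k}(\tau_1,\tau_2).
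\]
\end{prop}

\begin{proof}
Since $\Gamma^\bk$ commutes with $P$, we may take $k=0$. We claim that
\[
\frac{\mu_p^2}{\tau^{1+\eta}\rho^p+\rho^{1+\eta}}\les u^{-1-\eta}e_p+v^{-1-\eta}\eb_p+m_p.
\]
Consider the term $w^p\|\dv\psi\|$ of $\mu_p$. For $r\ge\frac32M$ we have $\tau\sim u$, and its contribution is $\les u^{-1-\eta}e_p$. For $r\le\frac32M$ we have $w=1$ and $|y|\ge\frac13$, and its contribution is at most $\rho^{-1-\eta}\|\dv\psi\|^2\les m_p$. The term with $\du\psi$ is treated in the same way, splitting at $r=\Lambda$. The last term contributes at most $\rho^{-5-\eta}\|\psi\|^2\les m_p$. This proves the claim. As $u^{-1-\eta}$ and $v^{-1-\eta}$ are integrable, Cauchy--Schwarz gives
\begin{equation}\label{eq:pair}
\iint_\Rg\mu_p\|F\|\les\X_{p,0}^{1/2}\,\Src_{p,0}^{1/2}.
\end{equation}

For $(u,v)\in\Rg$, the rectangle $[\tau_1,u]\times[\tau_1,v]$ lies in $\Rg$ and has its past edges on $\{\tau=\tau_1\}$. Every section of $\Rg$ with $u$ or $v$ constant is a future edge of such a rectangle, and two such rectangles cover $\Rg$. Integrating \eqref{eq:current} over them gives $\X_{p,0}\les\E_{p,0}(\tau_1)+\X_{p,0}^{1/2}\Src_{p,0}^{1/2}$. Since $\X_{p,0}$ is finite, the result follows.
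\end{proof}

\subsection{Moving the supremum inside the flux}

With integrals and suprema again restricted to $\Rg$, let
\[
\X^*_{p,k}(\tau_1,\tau_2)\doteq\int\sup_ue_{p,k}\,dv+\int\sup_v\eb_{p,k}\,du.
\]

\begin{prop}\label{prop:sup}
For $\eta\le p<2$ and $k\ge0$,
\[
\X^*_{p,k}(\tau_1,\tau_2)\les\X_{p,k+2}(\tau_1,\tau_2)+\Src_{p,k}(\tau_1,\tau_2).
\]
\end{prop}

\begin{proof}
Again take $k=0$. We have $\dv\wb\le0$ and $|\dv(w^p\rho^{-2})|\les\rho^{p-3}$, and \eqref{eq:P} gives $\|\du\dv\psi\|\les\rho^{-1}Z_1+\|F\|$. Therefore
\[
(\dv\eb_p)_+\les\rho^{p-1}Z^2+\rho^{-1}Z_1\big(\wb^p\|\du\psi\|+w^p\|\dv\psi\|_1\big)+\mu_p\|F\|.
\]
By Young's inequality, the middle term is bounded by a multiple of
\[
\rho^{p-1}Z_1^2+\rho^{p-1}\|\bar\partial\psi\|_1^2+\rho^{-1-p}\big(\|\du\psi\|_1^2+\|\dv\psi\|_1^2\big).
\]
Since $p\ge\eta$, this is $\les\tilde m_{p,1}$, which is $\les m_{p,2}$ by \eqref{eq:trap}. Integrating in $v$ from $v=\tau_1$, and then in $u$, we obtain
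\[
\int\sup_v\eb_p\,du\les\E_{p,0}(\tau_1)+\iint_\Rg\big(m_{p,2}+\mu_p\|F\|\big).
\]
Now apply \eqref{eq:pair}. The estimate for $e_p$ is symmetric.
\end{proof}

\section{The main estimates}

\subsection{The bootstrap assumption}

Let $\phi$ be a smooth solution of \eqref{eq:wave} over a compact rectangle $Q$, with data satisfying \eqref{eq:data} on all of $\Sigma_0$. Throughout this section, $\ve$ is small and we assume
\begin{equation}\label{eq:boot}
\B(Q)\doteq\iint_Q\tau^{1+\eta}\Big(\tau^{-\kappa}\bar\tau^a\|F\|_n^2+\bar\tau^a\|F\|_{n-1}^2+\bar\tau^b\|F\|_{n-2}^2\Big)\le\ve^2.
\end{equation}

\begin{prop}\label{prop:improve}
Under these assumptions, $\B(Q)\les\ve^4$.
\end{prop}

The proof is given in Section~\ref{sec:improve}.

\subsection{Energy decay and pointwise bounds}

\begin{lem}\label{lem:decay}
The estimates \eqref{eq:bounded} and \eqref{eq:decay} hold on $Q$. Moreover,
\begin{equation}\label{eq:star}
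\X^*_{p,n-4}(\lambda,2\lambda)\les\ve^2\lambda^{p-b}\qquad\text{for }p\in\{\eta,b\}\text{ and }\lambda\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $q\in\{a,b\}$ and $0\le p\le q$. Since $\rho\les\bar\tau$, $\tau\le\bar\tau$ and $1+\eta\le q$, we have
\[
\tau^{1+\eta}\rho^p+\rho^{1+\eta}\les\tau^{p-q}\cdot\tau^{1+\eta}\bar\tau^q.
\]
So \eqref{eq:boot} and $\kappa\le a$ imply
\begin{equation}\label{eq:S}
\begin{aligned}
\Src_{p,n-2}(\lambda,\infty)&\les\ve^2\lambda^{p-b}\quad(p\le b),&\qquad\Src_{0,n}(1,\infty)&\les\ve^2,\\
\Src_{p,n-1}(\lambda,\infty)&\les\ve^2\lambda^{p-a}\quad(p\le a),&\Src_{a,n}(1,\lambda)&\les\ve^2\lambda^\kappa.
\end{aligned}
\end{equation}
Proposition~\ref{prop:energy} now gives \eqref{eq:bounded}.

For decay we may assume $\lambda\ge2$, and we omit the endpoint $\tau_2=\infty$. Let $1\le q<2$ and $q-1\le p\le q$. Distinguishing $\rho\le\lambda$ from $\rho\ge\lambda$, we find
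\[
\lambda^{-1}\big(\rho^p\|\bar\partial\psi\|_k^2+Z_k^2\big)\les\lambda^{p-q}\big(\tilde m_{q,k}+\lambda^{-1}\rho^q\|\bar\partial\psi\|_k^2\big).
\]
Average Proposition~\ref{prop:energy} over $\tau_1\in[\lambda/2,\lambda]$, and use this inequality and \eqref{eq:trap}. The result is
\[
\X_{p,k}(\lambda)\les\lambda^{p-q}\big(\X_{q,k}(\lambda/2)+\X_{0,k+1}(\lambda/2)\big)+\Src_{p,k}(\lambda/2).
\]
We apply it three times, using \eqref{eq:bounded} and \eqref{eq:S}. The third application also uses the first two.
\begin{align*}
q=1:&\qquad\X_{0,n-1}(\lambda)\les\ve^2\lambda^{-1},\\
q=b:&\qquad\X_{1,n-2}(\lambda)\les\ve^2\lambda^{1-b},\\
q=1:&\qquad\X_{p,n-2}(\lambda)\les\ve^2\lambda^{p-b}\qquad\text{for }p\in\{0,\eta\}.
\end{align*}
Since $\mathcal Y_{n-3}\les\X_{0,n-2}$ by \eqref{eq:trap}, this proves \eqref{eq:decay}. The last line also holds for $p=b$, by \eqref{eq:bounded}. Hence \eqref{eq:star} follows from Proposition~\ref{prop:sup} and \eqref{eq:S}.
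\end{proof}

\begin{lem}\label{lem:pw}
On $Q$, we have $\|\psi\|_{n-1}^2\les\ve^2$ and $\|\psi\|_n^2\les\ve^2\tau^\kappa$.
\end{lem}

\begin{proof}
Since $a>1$, the function $\rho^{-a}$ is integrable in $r_*$. By \eqref{eq:data}, some sphere of $\Sigma_0$ with $|u-v|\le1$ has $\|\psi\|_n\les\ve$. Integrating $\bar\partial\psi$ and using Cauchy--Schwarz extends this bound to all of $\Sigma_0$.

Now let $(u,v)\in Q$ with $v\ge u$, so that $\wb(u,v)=1$. Along the segment $\{u\}\times[1,v]$ we have $\|\dv(\wb^{-1}\psi)\|_k\les\rho^{-a/2}e_{a,k}^{1/2}$. Hence
\[
\|\psi\|_k^2(u,v)\les\|\psi\|_k^2(u,1)+\X_{a,k}\big(1,\tau(u,v)\big),
\]
and \eqref{eq:bounded} applies. The case $u\ge v$ is symmetric.
\end{proof}

\subsection{Structure of the nonlinearity}

For $q\in\{a,b\}$, define
\[
c_k\doteq v^q\|\dv\psi\|_k^2+u^qZ_k^2,\qquad\cb_k\doteq u^q\|\du\psi\|_k^2+v^qZ_k^2.
\]

\begin{prop}\label{prop:product}
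For $n-2\le k\le n$, at every point of $Q$,
\begin{equation}\label{eq:product}
(uv)^q\|F\|_k^2\les c_k\,\cb_{n-4}+c_{n-4}\,\cb_k+\|\psi\|_k^2\,c_{n-4}\,\cb_{n-4}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pw}, $|\phi|\le1$ and $\|\phi\|_{n-5}\le1$. We first show that, for $f$ as in \eqref{eq:f} and any functions $g_1,g_2$,
\begin{equation}\label{eq:Leibniz}
\|f(x,\phi)g_1g_2\|_k\les\|g_1\|_k\|g_2\|_{n-5}+\|g_1\|_{n-5}\|g_2\|_k+\|\psi\|_k\|g_1\|_{n-5}\|g_2\|_{n-5}.
\end{equation}
For $|\bk|\le k$, each term of $\Gamma^\bk(fg_1g_2)$ is a bounded function times a product of a $\Gamma$-derivative of $g_1$, one of $g_2$, and possibly several of $\phi$. The orders of these factors add up to at most $k$. If one factor has order $k$, put the others in $L^\infty(S^2)$. Otherwise, use H\"older's inequality and $\|\cdot\|_{L^\ell(S^2)}\les\|\cdot\|_1$ on every factor. The factor of highest order then carries at most $k$ derivatives, and each of the others at most $\lfloor n/2\rfloor+1\le n-5$. This proves \eqref{eq:Leibniz}.

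For the first kind of term in \eqref{eq:F}, the estimate \eqref{eq:Leibniz} gives \eqref{eq:product} at once. For the second kind, let $L_k\doteq\sum_{X\in\mathcal V}\|\rho^{-1}X\psi\|_k^2$. By \eqref{eq:weights} and $q<2$, we have $\rho^{-2}\les(v/u)^q$ and $\rho^{-2}\les(u/v)^q$. Thus, at every order,
\[
\rho^{-2}\|\dv\psi\|_k^2+Z_k^2\les u^{-q}c_k,\qquad\rho^{-2}\|\du\psi\|_k^2+Z_k^2\les v^{-q}\cb_k,
\]
and so $L_k\les u^{-q}c_k+v^{-q}\cb_k$. At the cost of one commutation, the identity $\du+\dv=2T$ eliminates either null derivative. This gives both
\[
L_{n-5}\les u^{-q}c_{n-4}\qquad\text{and}\qquad L_{n-5}\les v^{-q}\cb_{n-4}.
\]
It follows that
\[
(uv)^qL_kL_{n-5}\les c_k\,\cb_{n-4}+c_{n-4}\,\cb_k,\qquad(uv)^qL_{n-5}^2\les c_{n-4}\,\cb_{n-4}.
\]
Together with \eqref{eq:Leibniz}, this proves \eqref{eq:product}.
\end{proof}

\subsection{The nonlinear error estimate}\label{sec:improve}

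\begin{proof}[Proof of Proposition~\ref{prop:improve}]
We work on the slab $\Rg=Q\cap\{\lambda\le\tau\le2\lambda\}$. There $u,v\ge\lambda$, and \eqref{eq:weights} gives
\[
c_k\les e_{q,k}+\lambda^qe_{0,k},\qquad c_{n-4}\les\lambda^{q-b}\big(e_{b,n-4}+\lambda^be_{\eta,n-4}\big),
\]
and likewise for the underlined densities. By the first inequality,
\[
\sup_u\int c_k\,dv+\sup_v\int\cb_k\,du\les W_{q,k}\doteq\X_{q,k}(\lambda,2\lambda)+\lambda^q\X_{0,k}(\lambda,2\lambda).
\]
By the second inequality and \eqref{eq:star},
\[
\int\sup_uc_{n-4}\,dv+\int\sup_v\cb_{n-4}\,du\les\ve^2\lambda^{q-b+\eta}.
\]
Integrate \eqref{eq:product} over $\Rg$, applying one of these bounds to each factor. Since $uv=\tau\bar\tau$, we get
\[
\iint_\Rg\tau^{1+\eta}\bar\tau^q\|F\|_k^2\les\ve^2\lambda^{1-b+2\eta}\Big(W_{q,k}+W_{q,n-4}\sup_\Rg\|\psi\|_k^2\Big).
\]
By Lemma~\ref{lem:decay},
\[
W_{a,n}\les\ve^2\lambda^a,\qquad W_{a,n-1}\les\ve^2\lambda^{a-1},\qquad W_{q,n-4}\les W_{b,n-2}\les\ve^2.
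\]
By Lemma~\ref{lem:pw}, the term containing $\sup_\Rg\|\psi\|_k^2$ is $\les\ve^4$ for $k<n$, and $\les\ve^4\lambda^\kappa\le\ve^4\lambda^a$ for $k=n$. The contribution of $\Rg$ to $\B(Q)$ is therefore bounded by a multiple of
\[
\ve^4\lambda^{1-b+2\eta}\big(\lambda^{a-\kappa}+\lambda^{a-1}+1\big)\le3\ve^4\lambda^{1-b+2\eta+a-\kappa}=3\ve^4\lambda^{-\eta},
\]
where we used \eqref{eq:param}. Summing over $\lambda=1,2,4,\dots$ completes the proof.
\end{proof}

\section{Completing the proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ and $t_+$ be given by Proposition~\ref{prop:local}, and let $\Omega\doteq\mathcal D\cap\{t^*<t_+\}$.

\textsc{Closing the bootstrap.} If $(u_0,v_0)\in\Omega$, then $Q=[1,u_0]\times[1,v_0]\subset\Omega$. For $0\le\sigma\le1$, let $Q_\sigma$ be the dilate of $Q$ by the factor $\sigma$ about $(1,1)$. The function $\sigma\mapsto\B(Q_\sigma)$ is continuous and vanishes at $\sigma=0$. For $\ve_{\rm stab}$ small, Proposition~\ref{prop:improve} shows that $\B(Q_\sigma)\le\ve^2$ implies $\B(Q_\sigma)\le\frac12\ve^2$. So \eqref{eq:boot} holds on every such $Q$. Lemmas~\ref{lem:decay} and~\ref{lem:pw} then hold on every $Q$, with uniform constants.

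\textsc{Continuation up to the horizon.} Suppose that $t_+<\infty$. Then $v\le V$ on $\Omega$ for some finite $V$. In this step, constants may depend on $V$ and on $\mathring\phi$. By Lemma~\ref{lem:pw} and the Sobolev inequality, $\psi$, $T\psi$, $\nabla\psi$ and $\Delta\psi$ are bounded on $\Omega$. In particular,
\[
|X\psi|\les1+\min\{|\du\psi|,|\dv\psi|\}\qquad\text{for all }X\in\mathcal V.
\]
Also $\rho\sim u$ and $D\sim u^{-2}$ on $\Omega$. From \eqref{eq:P} and \eqref{eq:F} we obtain the pointwise bound
\[
|\dv\du\psi|\les(1+|\dv\psi|)\big(|\du\psi|+u^{-2}\big).
\]
Along each outgoing generator in $\Omega$, the integral $\int(1+|\dv\psi|)\,dv$ is uniformly bounded, by the Sobolev inequality, Cauchy--Schwarz and the bound for $\X_{0,2}$. On $\{v=1\}$ we have $|\du\psi|=D|Y\psi|\les u^{-2}$, because $\mathring\phi$ is smooth up to $\mathcal H^+$. Gr\"onwall's inequality gives $|\du\psi|\les u^{-2}$ on $\Omega$, so $Y\psi$ is bounded. Thus $\phi$, $T\phi$, $Y\phi$ and $\nabla\phi$ are bounded on $\Omega$, and by continuity up to $\mathcal H^+$. This contradicts Proposition~\ref{prop:local}.

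Hence $t_+=\infty$, and $\phi$ is smooth on $\overline{\mathcal D}$, including the event horizon. Letting $Q$ increase to $[1,\infty)^2$ in Lemma~\ref{lem:decay} gives \eqref{eq:bounded} and \eqref{eq:decay}.
\end{proof}

\end{document}
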